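\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\FF{\mathcal F}
\def\CC{\mathcal C}
\DeclareMathOperator{\ord}{ord}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\bf Congruences for families of Ap\'ery-like series\\ for $\zeta(2)$, $\zeta(3)$ and $\zeta(5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Tauraso evaluated modulo $p^3$ the truncations of Ap\'ery's series for $\zeta(2)$ and $\zeta(3)$. We extend his theorem to a four-parameter family of series for $\zeta(2)$ and a five-parameter family for $\zeta(3)$, to every length divisible by $p$, and to the modulus $p^5$. We also prove a congruence for all the series produced by a nondegenerate Wilf--Zeilberger form of any weight with a factorial in the denominator, and we obtain a finite analogue of Zhao's series for $\zeta(5)$.
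\end{abstract}

\section{Introduction}
Let $H(r)=\sum_{k=1}^{p-1}k^{-r}$. In 2009, Tauraso \cite[Theorem 4.1]{Ta} found finite analogues of Ap\'ery's series for $\zeta(2)$ and $\zeta(3)$: if $p>5$ is a prime then
\begin{equation}\label{ta}
\sum_{k=1}^{p-1}\frac1{k^2}\binom{2k}{k}^{-1}\equiv\frac13\frac{H(1)}p,\qquad
\sum_{k=1}^{p-1}\frac{(-1)^k}{k^3}\binom{2k}{k}^{-1}\equiv-\frac25\frac{H(1)}{p^2}\pmod{p^3}.
\end{equation}
Related sums were treated in \cite{HP,HPT,MT}. In particular, Kh.~and T.~Hessami Pilehrood \cite[Theorem 5]{HP} proved a congruence modulo $p^3$, conjectured by Z.-W.~Sun, for Zeilberger's series for $\zeta(2)$. Rosen's algorithm \cite{Ro} can raise the modulus, for large $p$, for any single sum that has been expanded in multiple harmonic sums.

These series belong to two infinite families, which go back to Markov (see \cite{KS,AZ,CZ,Au}). Our aim is to treat all their members at once.

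For $w=2$, take integers $v=(a,b,c,d)\ne0$ with $a,b\in[0,\min(c,d)]$. Put $e=c+d-a-b$ and
$$K(v)=(-1)^{a+b}\frac{a!\,b!\,(c-a)!\,(c-b)!\,(d-a)!\,(d-b)!}{c!\,d!\,e!},\qquad
\Omega(v)=\sum_{j\ge0}\frac{(a+1)_j(b+1)_j}{(c+1)_{j+1}(d+1)_{j+1}}.$$
For $w=3$, take integers $v=(m_1,\dots,m_5)\neq0$ with even sum $2n$ and with $\ell_{ij}=n-m_i-m_j\ge0$ for $i\neq j$. Put $y=(n-m_5)/2$ and
$$K(v)=(-1)^n\frac{\prod_{i<j}\ell_{ij}!}{\prod_i m_i!},\qquad
\Omega(v)=\sum_{j\ge0}(y+j+1)\prod_{i=1}^4\frac{(\ell_{i5}+1)_j}{(m_i+1)_{j+1}}.$$
In both cases $t_v(k)=(K\Omega)((k-1)v)-(K\Omega)(kv)$ is $K(kv)$ times a rational function of $k$, and $\sum_{k\ge1}t_v(k)=\zeta(w)$. The series of Ap\'ery, Zeilberger and Amdeberhan--Zeilberger are the cases
$$\begin{array}{c|c||c|c}
v&t_v(k)&v&t_v(k)\\ \hline
\rule{0pt}{16pt}(0,0,1,1)&\frac{3}{k^2}\binom{2k}k^{-1}&(1,1,1,1,2)&\frac{5(-1)^{k-1}}{2k^3}\binom{2k}k^{-1}\\[6pt]
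(1,1,2,2)&\frac{21k-8}{k^3}\binom{2k}k^{-3}&(2,2,2,2,2)&\frac{(-1)^{k-1}(205k^2-160k+32)}{2k^5}\binom{2k}k^{-5}
\end{array}$$

Let $\zeta_p$ be the $p$-adic zeta function, and let $X\equiv Y\pmod M$ mean that $(X-Y)/M\in\ZZ_p$. Our main result is that for every $v$, every $N\ge1$ and every prime $p>7$,
\begin{equation}\label{main}
\sum_{k=1}^{Np}t_v(k)\equiv\frac1{p^w}\sum_{k=1}^{N}t_v(k)+\zeta_p(w)+K(Nv)\,G_w(Nv)\pmod{p^5K(Nv)}.
\end{equation}
Here $G_2$ and $G_3$ are the polynomials
\begin{align*}
G_2={}&pE_1\zeta_p(3)+p^3\bigl(E_1^3-2E_1E_2-E_1I-\tfrac92E_3\bigr)\zeta_p(5)+\tfrac12p^4E_1(E_1I+3E_3)\zeta_p(3)^2,\\
G_3={}&-\zeta_p(3)-p^2(3n^2-E_2)\zeta_p(5)+\tfrac12p^3I\zeta_p(3)^2\\
&-p^4\bigl(9n^4-7n^2E_2+E_2^2+\tfrac12nE_3-E_4\bigr)\zeta_p(7).
\end{align*}
For $w=2$ the $E_i$ are the elementary symmetric functions of $c,d,e$, and $I=ab-cd$. For $w=3$ they are those of $m_1,\dots,m_5$, and $I=-2(n^3-nE_2+E_3)$.

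The case $N=1$ of the first row of the table already sharpens \eqref{ta}: for $p>7$,
\begin{align}
\sum_{k=1}^{p-1}\frac1{k^2}\binom{2k}{k}^{-1}&\equiv\frac13\left(\frac{H(1)}p-\frac{pH(3)}4-H(1)^2\right)\pmod{p^5},\label{a2}\\
\sum_{k=1}^{p-1}\frac{(-1)^k}{k^3}\binom{2k}{k}^{-1}&\equiv-\frac25\left(\frac{H(1)}{p^2}-\frac{2H(1)^2}p-\frac{p^2H(5)}2\right)\pmod{p^5}.\label{a3}
\end{align}

Modulo $p\,K(Nv)$, a congruence of the shape \eqref{main} holds for general Wilf--Zeilberger (WZ) forms of any weight (Theorem \ref{T41}). As an application in weight five, put
$$K_0(k)=(-2^{20})^k\binom{2k}k^{-5}\frac{k!^5}{(5k)!},\qquad
Z(k)=\frac{5532k^4-5600k^3+2275k^2-425k+30}{k^9}.$$
The identity $\sum_{k\ge1}K_0(k)Z(k)=-380928\,\zeta(5)$ was found by Y.~Zhao and proved by Au \cite{Au}; see also \cite{Sh}. We show that for $N\geq 1$ and $p>7$,
\begin{equation}\label{zhao}
\sum_{k=1}^{Np}K_0(k)Z(k)\equiv\frac1{p^5}\sum_{k=1}^{N}K_0(k)Z(k)-380928\bigl(1-K_0(N)\bigr)\zeta_p(5)\pmod{pK_0(N)}.
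\end{equation}

WZ forms are due to Zeilberger \cite{Ze}, and Zudilin \cite{Zu} used WZ pairs to prove supercongruences. The three forms that we need are the known ones attached to the sums of Gauss and Dougall (see \cite{CZ,Au}, and \cite{Au2} for symmetries). Comparing a hypergeometric object with its dilation by $p$ is an idea of Dwork \cite{Dw}, and Guillera \cite{Gu} conjectured expansions in $p$-adic zeta values for Ramanujan-like series.

Section 2 collects the $p$-adic facts that we use. In Section 3 we show that dilating a nondegenerate form only rescales it, up to a telescoping term. The congruences are proved in Section 4.

\section{Results concerning $p$-adic zeta values and factorials}
Let $p\geq7$ be a prime and let $\ord$ be the $p$-adic valuation. For $r\ge2$ put $\zeta_p(r)=\lim_{j\to\infty}\zeta(r-p^j(p-1))\in\QQ_p$. The following facts are known.

\begin{enumerate}
\item[(i).] (\cite[Chapter 11]{Co}) $\zeta_p(r)=0$ for even $r$. If $p-1\mid r-1$ then $\ord\zeta_p(r)=-1-\ord(r-1)$; otherwise $\zeta_p(r)\in\ZZ_p$. For $p\ge r+2$ we have $\zeta_p(r)\equiv B_{p-r}/r\pmod p$.
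\item[(ii).] (\cite{Wa}) $H(r)=-\sum_{j\ge1}\binom{-r}{j}p^j\zeta_p(r+j)$.
\item[(iii).] (The expansion of Morita's gamma function, \cite[Chapter 11]{Co}) There is $\gamma\in\ZZ_p$ such that for all $n\ge0$,
$$\frac{(pn)!}{n!}=(-p)^n\exp\Bigl(\gamma pn-\sum_{r\ge3}\frac{\zeta_p(r)}r(pn)^r\Bigr).$$
\end{enumerate}

Let $\Lambda$ be a lattice with basis $v_1,\dots,v_s$ and coordinates $x=(x_1,\dots,x_s)$. A {\it kernel} is a product
$$K(x)=\chi(x)\prod_i(\alpha_i)_{\ell_i(x)},\qquad \alpha_i\in\{0,\tfrac12,1\},$$
where $\chi:\Lambda\to\QQ^*$ is a character and the $\ell_i:\Lambda\to\ZZ$ are nonzero linear forms with sum $0$. As usual $(\alpha)_{-n}=1/((\alpha-1)\cdots(\alpha-n))$, so $(1)_n=n!$ and $(0)_{-n}=(-1)^n/n!$. The kernel is finite and nonzero on the cone
$$\CC=\{x\in\Lambda:\ \ell_i(x)\ge0\text{ if }\alpha_i=1,\quad \ell_i(x)\le0\text{ if }\alpha_i=0\}.$$
Put $L_i=\alpha_i+\ell_i$. For $v\in\Lambda$ the quotient $K(x-v)/K(x)$ is the rational function
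$$\rho_v=\chi(v)^{-1}\prod_i(L_i)_{-\ell_i(v)}=\frac{B_v}{A_v},\qquad
A_v=\prod_{\ell_i(v)>0}(L_i-1)\cdots(L_i-\ell_i(v)),$$
where $A_v$ and $B_v$ are polynomials of the same degree. The operators $T_vf(x)=\rho_v(x)f(x-v)$ satisfy $T_{v+z}=T_vT_z$, and we put $\nabla_v=1-T_v$.

We write $\QQ_p\langle x\rangle$ for the ring of power series whose coefficients tend to $0$. For such a series, $f^{[j]}$ is its homogeneous part of degree $j$, and $\ord f$ is the least valuation of a coefficient. This valuation extends to quotients. Finally let
$$S_r=\sum_{\alpha_i\ne1/2}\ell_i^r+(2^r-1)\sum_{\alpha_i=1/2}\ell_i^r.$$

\begin{lem}\label{L21}
There is a linear form $\lambda$ with $\ord\lambda\geq1$ such that the series
$$\Phi=\exp\Bigl(\lambda-\sum_{r\ge3}\frac{p^r\zeta_p(r)}rS_r\Bigr)$$
equals $K(px)/K(x)$ on $\CC$. If $\chi^2=1$ and no $\alpha_i$ is $1/2$, then $\lambda=0$. Moreover
$$\ord\Phi^{[j]}\ge j/2\qquad\text{and}\qquad\ord\Phi^{[j]}\ge\min(j,p-1),$$
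and the operator $\FF f(x)=\Phi(x)f(px)$ satisfies $T_v\FF=\FF T_{pv}$.
\end{lem}
\begin{proof}
Use (iii) with $(\frac12)_n=(2n)!/(4^nn!)$ and $(\alpha)_{-n}=(-1)^n/(1-\alpha)_n$. The exponent in (iii) is odd in $n$, and the powers of $-p$ cancel because $\sum\ell_i=0$. This gives the formula for $K(px)/K(x)$.

By (i), the term of degree $r$ in the exponent has valuation at least $r$ if $r<p$, and at least $r-1-\log_pr\ge2r/3$ if $r\geq p$. Since $\ord k!\le k/6$, the first bound follows. As $S_p\equiv(\sum\ell_i)^p=0\pmod p$, the same term also has valuation at least $\min(r,p-1)$. Since $k-\ord k!\ge p-1$ for $k\ge p$, the second bound follows.

The last claim says that $\rho_v(x)\Phi(x-v)=\Phi(x)\rho_{pv}(px)$. This can be checked on each factor of $K$, with the powers of $-p$ restored. There it is an identity in one variable which holds at infinitely many integers, and hence identically by Strassmann's theorem.
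\end{proof}

\section{Preliminary results on WZ forms}
From now on the $\ell_i$ are pairwise non-proportional and have no common zero except $0$. A bar denotes the leading homogeneous part. A {\it WZ form} is a family $\omega_v\in\QQ(x)$, $v\in\Lambda$, such that
\begin{equation}\label{coc}
\omega_{v+z}=\omega_v+T_v\omega_z,
\end{equation}
and such that $P_v=A_v\omega_v$ is a polynomial for $v=v_1,\dots,v_s$. We abbreviate a subscript $v_j$ to $j$.

By \eqref{coc} we have the WZ equation $\nabla_z\omega_v=\nabla_v\omega_z$. Its leading part is $(\bar A_z-\bar B_z)\bar P_v=(\bar A_v-\bar B_v)\bar P_z$. So, if $\bar P_1,\dots,\bar P_s$ have no common factor, there is a homogeneous polynomial $I$ with
$$\bar A_v-\bar B_v=I\bar P_v\qquad\text{for all }v\neq0.$$
We call $\omega$ {\it nondegenerate of weight $w$} if the $\bar P_j$ have no common factor and $I$ is squarefree of degree $w\ge2$.

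A prime $p\ge7$ is {\it good} if the values of $\chi$ are $p$-adic units, the $P_j$ and $I$ are $p$-integral, and modulo $p$ the $\ell_i$ remain pairwise non-proportional and the $\bar P_j$ remain without common factor. All large primes are good. Each $\ell_i$ divides exactly one of $\bar A_j,\bar B_j$ for some $j$. Hence, modulo a good prime, $I$ is divisible by no $\ell_i$; similarly $I\bar P_j\not\equiv0$.

\begin{lem}\label{L31}
{\rm(a)} For $u\ne0$ the operator $\nabla_u$ is injective on $\QQ(x)$. For good $p$ it is injective on the fraction field of $\QQ_p\langle x\rangle$.

{\rm(b)} Let $u\ne0$. Suppose that rational functions $\omega_u$ and $\omega_v$ satisfy $\nabla_u\omega_v=\nabla_v\omega_u$ for $v$ in a generating set of $\Lambda$. Then they extend uniquely to a solution of \eqref{coc}. The hypothesis holds for $v$ and $z$ if $u=v+z$ and $\omega_u=\omega_v+T_v\omega_z=\omega_z+T_z\omega_v$.

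{\rm(c)} For a WZ form, $P_v$ is a polynomial for every $v\in\Lambda$.
\end{lem}
\begin{proof}
(a) If $f\ne0$ and $f(x)=\rho_u(x)f(x-u)$, then $\bar A_u=\bar B_u$, which is false. In the $p$-adic case, first scale $f$ to valuation $0$ and reduce modulo $p$.

(b) Since $\nabla_{v+z}=\nabla_v+T_v\nabla_z$, the function $\omega_v=\nabla_u^{-1}\nabla_v\omega_u$ exists for all $v$ and satisfies \eqref{coc}. In the last situation $\nabla_z\omega_v=\nabla_v\omega_z$, so $\nabla_u\omega_v=\nabla_v\omega_v+T_v\nabla_v\omega_z=\nabla_v\omega_u$.

(c) Join $0$ to $v$ by steps $\pm v_j$. Then $\omega_v$ is a signed sum, over the edges $\{z,z+v_j\}$ of the path, of the terms
\begin{equation}\label{edge}
T_z\omega_j=\chi(z)^{-1}P_j(x-z)\prod_i(L_i)_{-\max(\ell_i(z),\,\ell_i(z+v_j))}.
\end{equation}
Fix $i$ and take first the steps that decrease $\ell_i$. Then $\ell_i\le\max(0,\ell_i(v))$ along the path, so $A_v$ clears all poles on the hyperplanes where $\ell_i$ is constant.
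\end{proof}

If $v\in\CC$ and $k\ge1$ then $A_v(kv)\ne0$. So each nonzero $v\in\CC$ gives a hypergeometric series with terms
$$t_v(k)=K(kv)\,\omega_v(kv).$$
In the next three statements $\omega$ is nondegenerate of weight $w$ and $p$ is good. The first one says that the WZ equations have essentially no other solution.

\begin{lem}\label{L32}
Let $m\ge0$, and let $\eta_j=h_j/A_j$ with $h_j\in\ZZ_p[x]$ and $\deg h_j\le\deg P_j+m$. Suppose that $\nabla_i\eta_j\equiv\nabla_j\eta_i\pmod{p^M}$ for all $i,j$. Then there are $\mu\in\ZZ_p$ and $g\in\ZZ_p[x]$ such that
$$\eta_j\equiv\mu\omega_j+\nabla_jg\pmod{p^{M-\ord m!}}\qquad(j=1,\dots,s).$$
\end{lem}
\begin{proof}
We have $1-I\bar\omega_i=\bar B_i/\bar A_i=\chi(v_i)^{-1}\prod_k\ell_k^{-\ell_k(v_i)}$. Therefore
$$\sum_ix_i\,\partial_j\log(1-I\bar\omega_i)=-\sum_k\ell_k(v_j)=0.$$
With the $\ell_k$ inverted, this gives $(\sum_ix_i\bar\omega_i)\,\partial_jI\equiv0\pmod I$ for all $j$. Since $I$ is squarefree,
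\begin{equation}\label{euler}
\sum_ix_i\bar\omega_i\equiv0\pmod I.
\end{equation}
By Gauss's lemma this also holds over $\ZZ_p$.

Now work over $\ZZ/p^M\ZZ$, with the $\ell_k$ inverted, and expand all functions in homogeneous parts of decreasing degree. The operator $\nabla_i$ multiplies the top part by $I\bar\omega_i$. Let $h_j^*$ be the part of $h_j$ of degree $\deg P_j+m$. In degree $m-w$ the hypothesis gives $\bar P_ih_j^*=\bar P_jh_i^*$. Hence $h_j^*=\phi\bar P_j$ for a homogeneous polynomial $\phi$ of degree $m$. Indeed, this is true modulo $p$ because the $\bar P_j$ have no common factor, and one can subtract, divide by $p$ and repeat.

If $m=0$, subtract $\phi\omega$. The same argument for negative $m$, where $\phi=0$, shows that nothing is left.

Let $m\ge1$. The functions $\eta_j-\phi\omega_j$ have degree at most $m-w-1$, and
$$\nabla_i(\phi\omega_j)=\phi\nabla_i\omega_j+\bigl(\phi(x)-\phi(x-v_i)\bigr)T_i\omega_j.$$
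So in degree $m-w-1$ the hypothesis gives $\bar\omega_j\partial_i\phi\equiv\bar\omega_i\partial_j\phi\pmod I$. Multiply by $x_i$ and sum over $i$. By Euler's identity and \eqref{euler}, $m\phi\,\bar\omega_j\equiv0\pmod I$ for all $j$.

Modulo $p$, the $\bar P_j$ have no common factor and $I$ is prime to the $\ell_k$. Lifting as before, we find that $I$ divides $m\phi$ in $(\ZZ/p^M\ZZ)[x]$. Thus $\phi\equiv I\psi\pmod{p^{M-\ord m}}$, where $\psi$ is zero or homogeneous of degree $m-w$. The top part of the polynomial $A_j\nabla_j\psi$ is $I\psi\bar P_j$. Hence $\eta_j-\nabla_j\psi$ satisfies the hypotheses with $m-1$ and $M-\ord m$, and we conclude by induction.
\end{proof}

\begin{thm}\label{T33}
There are unique $\mu\in\QQ_p$ and $g\in\QQ_p\langle x\rangle$ such that
\begin{equation}\label{frob}
p^w\FF\omega_{pv}=\mu\,\omega_v+\nabla_vg\qquad\text{for all }v\in\Lambda.
\end{equation}
If $\delta=\deg A_1$, then
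\begin{equation}\label{bound}
\ord g^{[j]}\ge w-\delta+\min(j+\delta,\,p-1).
\end{equation}
\end{thm}
\begin{proof}
By Lemma \ref{L21} both sides of \eqref{frob} satisfy \eqref{coc}, so it is enough to treat the basis vectors.

Let $v$ be one of them. By \eqref{edge}, $P_{pv}$ is $p$-integral. Among the factors $\alpha_i+p\ell_i(x)-j$ of $A_{pv}(px)$, those with $j\equiv\alpha_i\pmod p$ are exactly $p$ times the factors of $A_v(x)$. The others have unit constant term. Therefore
\begin{equation}\label{num}
A_v\cdot p^w\FF\omega_{pv}=p^{w-\deg A_v}\,\Phi(x)f_v(px)\qquad\text{with }f_v\in\ZZ_p[[x]].
\end{equation}
Multiply by a fixed power of $p$ to make these series integral. By Lemma \ref{L21}, modulo $p^M$ they are polynomials of degree at most $2M+O(1)$. Lemma \ref{L32} then gives solutions $(\mu_M,g_M)$ modulo $p^{M'}$, where $M'\ge M-2M/(p-1)-O(1)$ tends to infinity.

The map $(\mu,g)\mapsto\mu P_1+A_1\nabla_1g$ is injective modulo $p$, because $A_1\nabla_1$ raises degrees by exactly $\delta$, while $P_1\not\equiv0$ has degree less than $\delta$. So $(\mu_M,g_M)$ is a Cauchy sequence, and its limit is the unique solution.

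The operator $A_1\nabla_1$ raises degrees by exactly $\delta$ modulo every power of $p$. Hence $\ord g^{[j]}$ is at least the least valuation of the parts of \eqref{num} of degree $\ge j+\delta$, for $v=v_1$. By Lemma \ref{L21} this gives \eqref{bound}.
\end{proof}

A {\it wall} is a hyperplane $\ell_i=0$ with $\alpha_i=0$. Thus there is one wall for each factorial in the denominator of $K$.

\begin{lem}\label{L34}
If $W$ is a wall, then $\mu=1$ and $Ig=\Phi-1$ on $W$.
\end{lem}
\begin{proof}
Let $W$ be $\ell_1=0$. If $\ell_1(v)<0$ then $B_v$ vanishes on $W$, while no shift of $A_v$ vanishes identically there. By the WZ equation, the restriction $R=\omega_v|_W$ is the same for all such $v$. Taking $v=\pm v_j$ we see that $\bar R=1/I$. On $W$, equation \eqref{frob} becomes
\begin{equation}\label{wall}
p^w\Phi(x)R(px)-\mu R(x)=g(x).
\end{equation}

Let $Y\subset W$ be a polar hyperplane of $R$, and let $x_0$ be a rational point of $Y$. Subtract from $v$ a large multiple of $x_0$ lying in $\Lambda$, so that $\ell_i(v)<0$ whenever $\ell_i(x_0)>0$. Now $Y$ is cut out by a factor $L_i-j$ of $A_v$, with $j\ge1$ and $\ell_i(v)>0$. Then $0\le j-\alpha_i=\ell_i(x_0)\le0$, so $Y$ contains the origin.

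Thus $R$ has a homogeneous denominator. Write $R=R_w+\dots+R_{w'}$, where $R_j$ is homogeneous of degree $-j$, $R_w=1/I$ and $R_{w'}\neq0$. The parts of \eqref{wall} of degrees $-w'$ and $-w$ give
$$\mu=p^{w-w'}\qquad\text{and}\qquad\frac\mu I=\sum_{j=w}^{w'}p^{w-j}\,\Phi^{[j-w]}R_j.$$
For large $p$ the last sum is $p$-integral by Lemma \ref{L21}, which forces $w'=w$. Since $R$ does not depend on $p$, we get $R=1/I$ and $\mu=1$ for every good $p$. Now \eqref{wall} is the claim.
\end{proof}

We next check that the families of the introduction fit this setting. In each of the three forms below, the $\ell_i$ take only the values $0,\pm1$ on the basis, so they remain non-proportional modulo every odd prime.

\begin{lem}\label{L35}
For $w=2,3$, the terms $t_v(k)$ of the introduction come from a nondegenerate form of weight $w$, with the kernel $K$ and the polynomial $I$ given there, and their sum is $\zeta(w)$. Every $p\ge7$ is good. For $w=2$ the form is invariant under $a\leftrightarrow b$, $c\leftrightarrow d$ and $(a,b,c,d)\mapsto(c-b,c-a,c,e)$. For $w=3$ it is invariant under all permutations of the $m_i$.
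\end{lem}
\begin{proof}
Let $w=2$. For $u=(1,1,1,1)$ we have $\rho_u=cd/(ab)$, and we put $\omega_u=1/(ab)$. Define
$$\begin{array}{lll}
v=(0,0,1,0):&\rho_v=\dfrac{ce}{(c-a)(c-b)},&\omega_v=\dfrac1{(c-a)(c-b)},\\[10pt]
v=(-1,0,0,0):&\rho_v=\dfrac{-(a+1)e}{(c-a)(d-a)},&\omega_v=\dfrac{-1}{(c-a)(d-a)},
\end{array}$$
and complete the basis using $a\leftrightarrow b$ and $c\leftrightarrow d$. The equations $\nabla_u\omega_v=\nabla_v\omega_u$ reduce to
$$(c-a)(c-b)-ce=I,\qquad (c-a)(d-a)+ae=-I.$$
So Lemma \ref{L31}(b) gives a form, which is nondegenerate since the $P_j$ are $\pm1$. The third substitution preserves $K$, exchanges $u$ with $(0,0,1,0)$, and exchanges $ab$ with $(c-a)(c-b)$. As a form is determined by $\omega_u$, it preserves $\omega$.

Let $w=3$. For $u=(1,1,1,1,0)$ we have $\rho_u=\prod_{i\le4}m_i/\ell_{i5}$, and we put $\omega_u=y/\prod_{i\le4}\ell_{i5}$. Let $\epsilon_{ij}$ have entries $1$ in places $i,j$ and $0$ elsewhere. These ten vectors contain a basis. We have
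$$\rho_{\epsilon_{45}}=-\frac{(\ell_{45}+1)m_4m_5}{\ell_{12}\ell_{13}\ell_{23}},\qquad\text{and we put}\qquad
\omega_{\epsilon_{45}}=-\frac1{2\ell_{12}\ell_{13}\ell_{23}},$$
with the same formula for every $\epsilon_{ij}$. The WZ equation between $u$ and $\epsilon_{45}$ follows from
$$\ell_{12}\ell_{13}\ell_{23}+\ell_{45}m_4m_5=-\frac I2,\qquad\prod_{i\le4}\ell_{i5}-\prod_{i\le4}m_i=yI.$$
Also $m_1m_2-\ell_{15}\ell_{25}=2y\ell_{34}$ gives $\omega_u=\omega_{\epsilon_{12}}+T_{\epsilon_{12}}\omega_{\epsilon_{34}}$. Permuting the indices $1,\dots,4$ and applying Lemma \ref{L31}(b), we get a symmetric form with $P_j=-1/2$. The cubic $I$ is squarefree, because it equals $-2\ell_{12}\ell_{13}\ell_{23}$ on $m_5=0$.

In both cases $\Omega=\sum_{j\ge1}T_{-ju}\omega_u$. Moreover $\rho_{-ju}=O(j^{-\mathrm{Re}\,\nu})$ at a generic complex point, with $\nu=e$ or $\nu=2m_5$. Apply $\sum_{j\geq1}T_{-ju}$ to $\nabla_u\omega_v=\nabla_v\omega_u$. The left side telescopes, so $\omega_v=-\nabla_v\Omega$ when $\mathrm{Re}\,\nu$ is large. By analytic continuation this holds whenever $\mathrm{Re}\,\nu>-1$ at $x$ and at $x-v$. Hence the two definitions of $t_v(k)$ agree.

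On $\CC$, $|K|$ is the reciprocal of a product of three or five binomial coefficients. The $j$-th term of $\Omega(Nv)$ is at most $(j+1)^{-w}$ and tends to $0$ as $N\to\infty$. So $\sum_kt_v(k)=\Omega(0)=\zeta(w)$.
\end{proof}

The table in the introduction follows from \eqref{coc}. For the sums $(0,0,1,0)+(0,0,0,1)$ and $\epsilon_{45}+(1,1,1,0,1)$, the value $\omega_v(kv)$ is $\frac1{k^2}+\frac2{k^2}$ and $-\frac1{2k^3}-\frac2{k^3}$ respectively. With an additional first step $u$ it is
$$\frac1{k^2}+\frac4{k^2}+\frac{8(2k-1)}{k^3}\qquad\text{and}\qquad\frac3{2k^3}-\frac8{k^3}-\frac{16(2k-1)(3k-1)}{k^5}.$$

For weight five we use Dougall's ${}_7F_6$ form, written in the classical notation for the 27 weights of $E_6$. Consider the affine space of points $(a_1,\dots,a_6,b_1,\dots,b_6)$ such that $a_i-b_i$ does not depend on $i$ and $\sum(a_i+b_i)=8$. Take as origin the point
$$a_1=\dots=a_5=1,\quad a_6=\tfrac12,\qquad b_1=\dots=b_5=\tfrac12,\quad b_6=0.$$
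Let $\chi=1$, and let the $L$'s be the 27 functions $a_i$, $b_i$ and $c_{ij}=2-a_i-b_j$ ($i<j$).

Let $\beta_{ijk}$ raise $a_i,a_j,a_k$ by $1$ and lower the three $b$'s with the other indices by $1$. Let $\beta_{ij}$ raise $a_i,b_i$ and lower $a_j,b_j$ by $1$. Put $u=\beta_{123}+\beta_{456}$. Then $\pm\beta_{ijk}$, $\beta_{ij}$, $\pm u$ are the roots of $E_6$, and the $\beta_{ijk}$ generate the root lattice $\Lambda$. The Weyl group acts on the affine space by permuting the $L$'s.

\begin{lem}\label{L36}
There is a Weyl-invariant nondegenerate form of weight $5$ with
$$P_\beta=\frac16\sum_i\ell_i(\beta)L_i-1\qquad\text{for every root }\beta.$$
Every $p\ge7$ is good, and $S_5=5\cdot372\,I$ on the wall $b_6=0$.
\end{lem}
\begin{proof}
Let $\beta=\beta_{123}$ and $\beta'=\beta_{456}$. Put $P=P_\beta=c_{45}-1-b_6$ and $Q=P_u=a_4-1-b_4$. Put also $f(t)=\prod_{i\ge4}(b_i+t)$, $D=\prod_{i\le3}(a_i-1)$ and $C=c_{12}c_{13}c_{23}$. Then
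$$\omega_u=\frac Q{Df(Q)},\quad\omega_\beta=\frac P{Df(P)},\quad\rho_\beta=\frac{Cf(0)}{Df(P)},\quad\omega_{\beta'}(x-\beta)=\frac{Q-P}{Cf(Q)}.$$
So $\omega_u=\omega_\beta+T_\beta\omega_{\beta'}$ is equivalent to $Pf(Q)+(Q-P)f(0)-Qf(P)=0$. The left side is $PQ(Q-P)(P+Q+b_4+b_5+b_6)$, and its last factor vanishes.

The Weyl group is transitive on ordered pairs of roots whose sum is a root, so \eqref{coc} holds for all such pairs. Lemma \ref{L31}(b) gives a form with the prescribed values at the $\beta_{ijk}$, and these relations force the prescribed values at the other roots.

Take the simple roots as a basis. The coefficient matrix of the linear forms $\bar P_j$ is the Cartan matrix, of determinant $3$, so they have no common factor modulo $p\ge7$.

On the wall use the coordinates $y_i=a_i-1$, $i\le5$. There $I=\bar A_u/\bar P_u=y_1\cdots y_5$, so $I$ is squarefree. The forms $\ell$ with integral $\alpha$ restrict to $0$ and $\pm y_i$. The other sixteen restrict to $\frac12\sum\pm y_i$, with an even number of minus signs. Hence $S_5=31\cdot16\cdot\frac{120}{32}\,I=1860\,I$.
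\end{proof}

\section{Proofs of the congruences and an open question}
We begin with the general statement.

\begin{thm}\label{T41}
Let $\omega$ be a nondegenerate form of weight $w$ whose kernel has a wall. Let $\kappa$ be the value of $S_w/(wI)$ at a rational point of the wall where $I\ne0$. Then for every good prime $p\geq\deg A_1+2$, every nonzero $v\in\CC$ and every $N\ge1$,
$$\sum_{k=1}^{Np}t_v(k)\equiv\frac1{p^w}\sum_{k=1}^Nt_v(k)+\kappa\bigl(1-K(Nv)\bigr)\zeta_p(w)\pmod{pK(Nv)}.$$
\end{thm}
\begin{proof}
By Lemma \ref{L34}, $\mu=1$. Evaluate \eqref{frob} at $x=kv$ and multiply by $K(kv)$. The left side becomes $p^wK(pkv)\omega_{pv}(pkv)=p^w\sum_{j=p(k-1)+1}^{pk}t_v(j)$. Summing over $k\le N$, we get for every good $p$
\begin{equation}\label{sum}
p^w\sum_{k=1}^{Np}t_v(k)-\sum_{k=1}^Nt_v(k)=K(Nv)g(Nv)-g(0).
\end{equation}
On the wall $\Phi=1+Ig$, so the part of degree $w$ of $\log\Phi$ is $g(0)I$. Hence $g(0)=-\kappa p^w\zeta_p(w)$. Finally $g\equiv g(0)\pmod{p^{w+1}}$ by \eqref{bound}.
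\end{proof}

For the two families of the introduction there are enough walls to determine $g$ up to degree four.

\begin{thm}\label{T42}
Let $w=2$ or $w=3$. Congruence \eqref{main} holds for every $v$, every $N\ge1$ and every prime $p>7$. For $p=7$ it holds with $p^{6-w}$ in place of $p^5$.
\end{thm}
\begin{proof}
Here $\delta=w$, so \eqref{bound} gives $\ord g^{[j]}\ge\min(w+5,p-1)$ for $j\ge5$. Since $G_w(0)=-\zeta_p(w)$, by \eqref{sum} it suffices to prove that
\begin{equation}\label{goal}
g^{[0]}+\dots+g^{[4]}=p^wG_w.
\end{equation}
By uniqueness, $g$ has the symmetries listed in Lemma \ref{L35}. They also preserve $G_w$, and they permute the walls transitively. Write $\xi_r=p^r\zeta_p(r)$. Up to terms of degree at least $8$,
\begin{equation}\label{phi}
\Phi=1-\frac{\xi_3}3S_3-\frac{\xi_5}5S_5+\frac{\xi_3^2}{18}S_3^2-\frac{\xi_7}7S_7.
\end{equation}

Let $w=3$. On the wall $m_5=0$ we have $y=n/2$. Write $m_i=y+z_i$ for $i\le4$, and let $\sigma_j$ be the elementary symmetric functions of the $z_i$. Then
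$$\sigma_1=0,\quad\sigma_2=E_2-6y^2,\quad\sigma_3=-I/2,\quad\sigma_4=E_4-yE_3+y^2E_2-3y^4.$$
For odd $r$ we have $S_r=\sum_i\bigl((y-z_i)^r-(y+z_i)^r\bigr)$. Newton's formulas give
\begin{align*}
S_3&=3I,\qquad S_5=5I(6y^2-\sigma_2)=5I(3n^2-E_2),\\
S_7&=7I(15y^4-15y^2\sigma_2+\sigma_2^2-\sigma_4)=7I\bigl(9n^4-7n^2E_2+E_2^2+\tfrac12nE_3-E_4\bigr).
\end{align*}
By Lemma \ref{L34} and \eqref{phi}, equation \eqref{goal} holds on this wall, and therefore on all five walls. Both sides have degree at most $4$, so they are equal.

Let $w=2$. On the wall $e=0$ we have $a+b=c+d=E_1$ and $cd=E_2$. For odd $r$ we have $S_r=a^r+b^r-c^r-d^r$, so
$$S_3=-3E_1I,\qquad S_5=-5I(E_1^3-2E_1E_2-E_1I).$$
The three walls determine each $g^{[j]}$ modulo $E_3=cde$, and the invariant linear forms are the multiples of $E_1$. Hence $g^{[0]}=g^{[2]}=0$, $g^{[1]}=\xi_3E_1$, and
$$g^{[3]}=\xi_5(E_1^3-2E_1E_2-E_1I)+C_3E_3,\qquad g^{[4]}=\tfrac12\xi_3^2E_1^2I+C_4E_1E_3$$
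for some constants $C_3,C_4$.

To find them, put $x'=(-c,-d,-a,-b)$ and $Jf(x)=\frac{cd}{ab}f(x')$. The map $x\mapsto x'$ permutes the nine $\ell_i$, so $J$ commutes with $\FF$. Substitution shows that $JT_{-u}=T_uJ$ and
$$J\omega_{-u}=-T_u\omega_u=-\omega_u+\nabla_u\frac1{ab}.$$
It follows that $J\omega_{-pu}=-\omega_{pu}+\nabla_{pu}\frac1{ab}$. Apply $J$ to \eqref{frob} for $v=-u$, and add \eqref{frob} for $v=u$. We get $\nabla_u\bigl(\frac{\Phi-1}{ab}-g-Jg\bigr)=0$, so by Lemma \ref{L31}(a),
$$ab\,g(x)+cd\,g(x')=\Phi(x)-1.$$
Evaluate the parts of degrees $5$ and $6$ at $x=(1,1,2,2)$. There $(E_1,E_2,E_3,I)=(6,12,8,-3)$, $S_3=-18$ and $S_5=-90$, while $E_1=0$ and $E_3=2$ at $x'$. We find
$$90\xi_5+16C_3=18\xi_5,\qquad-54\xi_3^2+48C_4=18\xi_3^2.$$
Thus $C_3=-\frac92\xi_5$ and $C_4=\frac32\xi_3^2$, which proves \eqref{goal}.
\end{proof}

\begin{cor}\label{C43}
Congruences \eqref{a2} and \eqref{a3} hold for every prime $p>7$, and \eqref{ta} holds for every prime $p>5$.
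\end{cor}
\begin{proof}
Take $N=1$. For $v=(0,0,1,1)$ we have $K(v)=\frac12$ and $p^2G_2(v)=4\xi_3+19\xi_5+4\xi_3^2$. For $v=(1,1,1,1,2)$ we have $K(v)=-\frac12$ and $p^3G_3(v)=-\xi_3-13\xi_5-\xi_3^2-58\xi_7$. In both cases $t_v(p)=t_v(1)\Phi(v)/p^w$ and $S_r(v)=2-2^r$ for odd $r$. Removing the term $k=p$ by means of \eqref{phi}, we obtain for $p>7$
\begin{align*}
3\sum_{k=1}^{p-1}\frac1{k^2}\binom{2k}k^{-1}&\equiv\frac1{p^2}\Bigl(-\xi_3+\frac12\xi_5-\xi_3^2\Bigr)\pmod{p^5},\\
\frac52\sum_{k=1}^{p-1}\frac{(-1)^{k-1}}{k^3}\binom{2k}k^{-1}&\equiv\frac1{p^3}\Bigl(-\xi_3-\xi_5-2\xi_3^2+\frac{13}2\xi_7\Bigr)\pmod{p^5}.
\end{align*}
By (i) and (ii), modulo $p^8$ we have
$$pH(1)\equiv-\xi_3-\xi_5-\xi_7,\qquad p^3H(3)\equiv-6\xi_5-15\xi_7,\qquad p^5H(5)\equiv-15\xi_7.$$
This gives \eqref{a2} and \eqref{a3}, whose extra terms vanish modulo $p^3$. For $p=7$ the same computation is valid modulo $p^3$.
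\end{proof}

\begin{thm}\label{T44}
Congruence \eqref{zhao} holds for every $N\ge1$ and every prime $p>7$.
\end{thm}
\begin{proof}
We use the form of Lemma \ref{L36}. Let $X_k$ be the point
$$a_i=1+\frac k2,\quad b_i=\frac{1+k}2\quad(i\le5),\qquad a_6=\frac{1-5k}2,\quad b_6=-\frac{5k}2,$$
so that $X_0$ is the origin. Let $z=\beta_{123}+\beta_{46}+\beta_{56}$. Starting at $X_k$ and subtracting these roots one at a time, we find the values
$$\begin{array}{c|c|c}
\beta&\omega_\beta&\rho_\beta\\ \hline
\rule{0pt}{20pt}\beta_{123}&-\dfrac{2(3k-1)}{k^5(2k+1)}&-\dfrac{5(k+1)^2(2k-1)^3}{16k^4(2k+1)}\\[10pt]
\beta_{46}&\dfrac{6k-1}{4k^4(k+1)(2k-1)}&\dfrac{(5k-1)(5k-2)(2k-1)^2(2k+1)}{128k^4(k+1)}\\[10pt]
\beta_{56}&\dfrac6{k(k+1)(2k-1)^3}&\dfrac{(5k-3)(5k-4)}{16k(k+1)}
\end{array}$$
By \eqref{coc},
$$R(k):=\omega_z(X_k)=-\frac{Z(k)}{1024},\qquad
\rho(k):=\rho_z(X_k)=-\frac{5(2k-1)^5\prod_{j=1}^4(5k-j)}{2^{15}k^9}=\frac{K_0(k-1)}{K_0(k)}.$$

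The reflection $\tau$ in the root $u$ exchanges $a_i$ with $b_i$ for all $i$, and $X_k-z=\tau X_{k-1}$. So $v=z+\tau z$ lies in $\CC$ and $X_k=kv/2$. Put $Tf(k)=\rho(k)f(k-1)$. By Weyl invariance, on the line of the points $X_k$ we have $T_v=T^2$ and $\omega_v=(1+T)R$.

The restriction of $\Phi$ to this line is the series that Lemma \ref{L21} attaches to $K_0$, because the two agree at all even $k\geq0$. Hence $\FF T^p=T\FF$, and \eqref{frob} becomes $(1+T)f=0$, where
$$f=p^5\FF(1+T+\dots+T^{p-1})R-R-(1-T)g.$$
Suppose that $f\ne0$. By Strassmann's theorem $f$ has finitely many zeros and poles in $\ZZ_p$, so the orders of $f(k)/f(k-1)$ at the integers add up to $0$. But this quotient is $-\rho(k)$, whose orders at the integers add up to $-9$. Hence $f=0$.

Multiplying by $K_0(k)$ and summing over $k\le N$, we get
$$p^5\sum_{k=1}^{Np}K_0(k)R(k)-\sum_{k=1}^NK_0(k)R(k)=K_0(N)g(X_N)-g(0).$$
As in Theorem \ref{T41}, with $\deg A_1=6$ and $\kappa=372$, we have $g(0)=-372\,p^5\zeta_p(5)$ and $g\equiv g(0)\pmod{p^6}$. Since $1024\cdot372=380928$, this is \eqref{zhao}.
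\end{proof}

Our proof needs a nondegenerate form. We do not know whether a congruence as in Theorem \ref{T41} holds, after a suitable normalization, for every hypergeometric series whose sum is a rational multiple of $\zeta(w)$.

\end{document}
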